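# A short proof of the Aksoy–Chung–Peng theorem on the principal ratio of a digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aksoy, Chung and Peng determined the largest possible ratio of two stationary probabilities of the simple random walk on a strongly connected digraph with $n$ vertices. They also showed that exactly three digraphs attain it. We give a short elementary proof of their full theorem: order the vertices by distance to a fixed vertex, and balance the stationary flow across each initial segment. The same inequality gives the smallest possible stationary probability and the largest possible hitting time.

## 1. Introduction

Digraphs have no loops or multiple arcs, but pairs of opposite arcs are allowed. We write $d_v$ for the out-degree of $v$, and $[k]=\{1,\dots,k\}$. The simple random walk on a strongly connected digraph $D$ has a unique stationary distribution $\pi$. It is positive and satisfies
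$$
\pi(v)=\sum_{u\to v}\frac{\pi(u)}{d_u}\qquad\text{for every vertex } v.
$$
The *principal ratio* of $D$ is $\gamma(D)=\max_{u,v}\pi(u)/\pi(v)$.

For $n\ge 3$, define digraphs $D_1,D_2,D_3$ on $[n]$ as follows. In all three, each vertex $k<n$ has out-neighbourhood $\{1,\dots,k-1\}\cup\{k+1\}$. The out-neighbourhood of $n$ is $\{1\}$ in $D_1$, $\{2\}$ in $D_2$, and $\{1,2\}$ in $D_3$.

These digraphs are pairwise non-isomorphic. Indeed, $D_3$ has one more arc than the others, and the two vertices of out-degree one have the same out-neighbour in $D_2$ but not in $D_1$.

**Theorem** (Aksoy, Chung and Peng [1, Theorem 2]). *Every strongly connected digraph $D$ on $n\ge3$ vertices satisfies*
$$
\gamma(D)\le M:=\frac23\bigl(1!+2!+\dots+(n-1)!\bigr),
$$
*with equality if and only if $D$ is isomorphic to $D_1$, $D_2$ or $D_3$.*

Since $(n-1)!+(n-2)!=\frac{n}{n-1}(n-1)!$, we have
$$
M=\frac23\left(\frac n{n-1}+\frac1{(n-1)!}\sum_{i=1}^{n-3}i!\right)(n-1)!=\left(\frac23+o(1)\right)(n-1)!.
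$$
These are the exact and asymptotic forms stated in [1].

**Previous work.** Chung [2] proved that $\gamma(D)\le\Delta^{\operatorname{diam}(D)}\le (n-1)^{n-1}$, where $\Delta$ is the maximum out-degree. The only earlier proof of the sharp theorem that I know of is the original one [1, Sections 4–7], which uses twelve propositions. It first shows that an extremal digraph has a shortest path through all its vertices. It then shows that certain arc additions and deletions increase the ratio, using two inductions with simultaneous upper and lower estimates. Finally, it compares the three surviving digraphs and computes the stationary distribution of $D_1$ by a further induction.

**What is new.** The contribution of this note is the proof in Section 2. One inequality, (2) below, holds in every strongly connected digraph. Iterating it gives the constant $M$, and its equality cases list the arcs of the extremal digraphs. The proof needs no preliminary structure theory, no modification of the digraph, no separate computation of an example, and no special treatment of small $n$. The only outside fact it uses is the existence of the unique positive $\pi$. Section 3 gives two further sharp bounds that are not in [1].

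**Ideas used from elsewhere.** The balance of stationary flow across a cut is classical; see Kelly [4, Chapter 1]. This flow is the circulation studied by Chung [2], which is used in [1, Section 8] for a different theorem. Our estimate $d_k\le ka_k$ extends the observation in [1] that the $k$-th vertex of a spanning shortest path has out-degree at most $k$.

## 2. Proof of the theorem

For $1\le k\le n$, put $s_k=\frac1{k!}\sum_{j=k}^{n-1}j!$. Then
$$
s_n=0,\qquad s_k=(k+1)s_{k+1}+1\quad(k<n),\qquad M=\tfrac23s_1=4s_3+2. \tag{1}
$$
The last identity holds because $s_1=2s_2+1=6s_3+3$.

### The cut inequality

Fix any vertex $z$ of $D$. Label the vertices $1,\dots,n$ in non-increasing order of directed distance to $z$, so that $z=n$. For $k<n$, let $a_k$ be the number of out-neighbours of $k$ that are larger than $k$. The first step of a shortest path from $k$ to $z$ shows that $a_k\ge1$. Put
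$$
x_k=\frac{\pi(k)}{\pi(n)},\qquad f_k=\frac{x_k}{d_k},\qquad S_k=\sum_{j=k}^{n-1}f_j .
$$
In particular, $x_n=1$ and $S_n=0$.

Let every arc out of $k$ carry flow $f_k$. By stationarity, the flow into $k$ and the flow out of $k$ both equal $x_k$. Summing over a set of vertices shows that the flow leaving the set equals the flow entering it.

Apply this to $[k]$, where $k<n$. The flow leaving $[k]$ is at least $a_kf_k$, the contribution of vertex $k$. Each vertex $j$ with $k<j<n$ sends at most $kf_j$ into $[k]$, and vertex $n$ sends at most $x_n=1$. Hence
$$
f_k\le a_kf_k\le kS_{k+1}+1\qquad(1\le k<n). \tag{2}
$$

### The upper bound

We have $S_k\le s_k$ for all $k$, by downward induction from $S_n=s_n=0$. Indeed, (2) and (1) give
$$
S_k=f_k+S_{k+1}\le(k+1)S_{k+1}+1\le(k+1)s_{k+1}+1=s_k. \tag{3}
$$
Also $d_k\le(k-1)+a_k\le ka_k$, so
$$
x_k=d_kf_k\le ka_kf_k\le k(kS_{k+1}+1)\le k(ks_{k+1}+1)\qquad(1\le k<n). \tag{4}
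$$
We can now bound every $x_k$.

- For $k=2$, (4) says that $x_2\le4s_3+2=M$.
- For $3\le k<n$, (4) gives $x_k\le ks_k\le s_1/(k-1)!\le s_1/2<M$. Also $x_n=1<M$.
- For $k=1$, consider the flow into vertex $1$. Since $a_2\ge1$, vertex $2$ contributes at most $x_2/2$. The other vertices contribute at most $S_3+1\le 2s_3+1=M/2$ in total. So $x_1\le(x_2+M)/2\le M$.

Thus $\pi(k)/\pi(z)\le M$ for all $k$. As $z$ was arbitrary, $\gamma(D)\le M$. The three estimates also show that if some $x_k$ equals $M$, then $x_2=M$.

### The equality case

Every arc carries positive flow. The derivation of (2) therefore shows that, for a given $k<n$, the equality
$$
f_k=kS_{k+1}+1 \tag{5}
$$
holds if and only if all three of the following hold:

- **(a)** exactly one arc leaves $[k]$, and it starts at $k$;
- **(b)** $j\to i$ is an arc whenever $i\le k<j<n$;
- **(c)** every out-neighbour of $n$ lies in $[k]$.

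*The three digraphs attain $M$.* In $D_1$, $D_2$ and $D_3$, the given labelling is in decreasing order of distance to $n$, and (a)–(c) hold for all $2\le k<n$. So (5) holds for these $k$, and the induction (3) gives $S_3=s_3$. Since $d_2=2$, we get $x_2=2f_2=4s_3+2=M$. Together with the upper bound, this gives $\gamma(D_i)=M$ for $i=1,2,3$.

*No other digraph attains $M$.* Suppose that $\gamma(D)=M$, and choose $z$ to minimise $\pi$. Then some $x_k$ equals $M$, so $x_2=M$. Thus (4) is an equality throughout for $k=2$, which means that
$$
d_2=2a_2,\qquad a_2f_2=2S_3+1,\qquad S_3=s_3 .
$$
Since $d_2\le1+a_2$, the first equation forces $a_2=1$ and the arc $2\to1$. The second equation is then (5) for $k=2$. The third forces equality throughout (3) for each $k$ with $3\le k<n$ in turn, and so gives (5) for these $k$. Hence (a)–(c) hold for all $2\le k<n$, and they determine the arcs:

- An arc $i\to j$ with $j\ge i+2$ would contradict (a) for $k=j-1$. Since $a_i\ge1$, each $i<n$ has exactly one larger out-neighbour, namely $i+1$.
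- By (b) for $k=j-1$, each $j$ with $3\le j<n$ has arcs to all smaller vertices. We have seen that this also holds for $j=2$.
- By (c) for $k=2$, the out-neighbourhood of $n$ is a subset of $\{1,2\}$. It is nonempty because $D$ is strongly connected.

So $D$ is $D_1$, $D_2$ or $D_3$. $\qquad\blacksquare$

## 3. Two consequences

This section is not needed for the theorem. Summing (4), instead of maximising it, solves two related problems. Put
$$
h_n=\sum_{k=1}^{n-1}s_k=\sum_{j=1}^{n-1}j!\sum_{k=1}^{j}\frac1{k!}=(e-1+o(1))\,(n-1)!.
$$

**Corollary 1.** *In a strongly connected digraph $D$ on $n\ge3$ vertices, every vertex $z$ satisfies $\pi(z)\ge1/(1+h_n)$. Equality holds if and only if, up to isomorphism, $D=D_1$ and $z=n$.*

*Proof.* Use the notation of Section 2. By (4) and (1), we have $x_k\le k(ks_{k+1}+1)=k(s_k-s_{k+1})$ for $k<n$. Therefore
$$
\frac1{\pi(z)}=1+\sum_{k=1}^{n-1}x_k\le1+\sum_{k=1}^{n-1}k(s_k-s_{k+1})=1+\sum_{k=1}^{n-1}s_k=1+h_n .
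$$
Equality requires $x_2=M$, so by Section 2 the labelled digraph must be $D_1$, $D_2$ or $D_3$. In these digraphs, $d_k=k$, (5) holds and $S_k=s_k$ for all $2\le k<n$. So (4) is an equality for these $k$. The flow $x_1$ into vertex $1$ is $s_2+1$, $s_2$ and $s_2+\frac12$, respectively. Only in $D_1$ does it meet the bound $s_2+1$ given by (4). $\quad\blacksquare$

Let $H(u,z)$ be the expected time for the walk started at $u$ to reach $z$. Chung and Zeng [3, Section 4] used the extremal example of [1] to exhibit large hitting times in unweighted digraphs. The next corollary shows that this example is exactly optimal.

**Corollary 2.** *The maximum of $H(u,z)$, over all strongly connected digraphs on $n\ge3$ vertices and all vertices $u\ne z$, is $h_n$.*

*Proof.* We use Kac's formula: in a finite irreducible Markov chain, the expected return time to a state $z$ is $1/\pi(z)$ (see [5, Chapter 1]).

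Replace the arcs out of $z$ by the single arc $z\to u$, and then delete all vertices that cannot be reached from $u$. This does not change $H(u,z)$. Every remaining vertex can still reach $z$, and hence $u$. So the new digraph is strongly connected, with $m\le n$ vertices, and its expected return time to $z$ is $1+H(u,z)$.

If $m=2$, then $H(u,z)=1\le h_n$. Otherwise, Kac's formula and Corollary 1 give $H(u,z)\le h_m\le h_n$. In $D_1$ the only arc out of $n$ goes to $1$, so the same two results give $H(1,n)=h_n$. $\quad\blacksquare$

## References

[1] S. Aksoy, F. Chung and X. Peng, Extreme values of the stationary distribution of random walks on directed graphs, *Advances in Applied Mathematics* 81 (2016), 128–155. Theorem and section numbers refer to arXiv:1602.01162.

[2] F. Chung, Laplacians and the Cheeger inequality for directed graphs, *Annals of Combinatorics* 9 (2005), 1–19.

[3] F. Chung and J. Zeng, Forest formulas of discrete Green's functions, arXiv:2109.01324.

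[4] F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979.

[5] D. A. Levin, Y. Peres and E. L. Wilmer, *Markov Chains and Mixing Times*, American Mathematical Society, 2009.
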